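\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\av}[1]{[\![#1]\!]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\title{Stationary cylindrically symmetric spacetimes\\ with collisionless matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract}
We construct stationary cylindrically symmetric solutions of the Einstein-Vlasov system with a regular axis. The distribution function is any bounded, compactly supported function of the three conserved momenta, so the matter may rotate and stream along the axis. No smallness is assumed. We prove that a maximal solution either contains closed timelike curves, or is globally hyperbolic and geodesically complete with matter of finite radius. Without rotation the second case always occurs, which extends a theorem of Fj\"allborg. For rotating cylinders symmetric under reflection of the axial direction, it occurs whenever the particle speeds are at most one third of the speed of light. This constant is sharp.

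\bigskip

\section{Introduction}

Outside spherical symmetry little has been proved about steady states of the Einstein-Vlasov system. The axially symmetric solutions in \cite{AKR1,AKR2} are perturbations of spherical Newtonian states, and those in \cite{J} bifurcate from the Kerr spacetime. The construction of solutions with large angular momentum is listed as an open problem in the review \cite{AA}. In cylindrical symmetry the field equations are ordinary differential equations, and rotation can be studied without a perturbation argument.

Global static fluid cylinders were constructed in \cite{BL}. For collisionless matter the closest earlier result is due to Fj\"allborg \cite{F}, and we know of no later extension of it. He proved global existence, uniqueness and finiteness of the radius for static diagonal metrics and
\begin{equation}\label{old}
f=\phi(E)|L|^{l},\qquad 0\le\phi\le C(E_0-E)_+^k,\qquad k,l>-1,\quad k+\tfrac{l+1}{2}>0 .
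\end{equation}
Here $E$ is the particle energy and $L$ the angular momentum. Rotating cylinders are known mainly through exact solutions, cf.\ \cite{BSW}, and these show a new phenomenon. The dust cylinder of van Stockum \cite{vS} is surrounded by closed timelike curves when its surface speed exceeds $1/2$, cf.\ \cite{T}. Infinitely thin rotating shells are treated in \cite{Fr,SHSW}. In $2+1$ dimensions Menotti and Seminara \cite{MS} showed that the weak energy condition excludes closed timelike curves from an open, stationary, rotationally symmetric universe if there are none at infinity.

We take $f=\Phi(E,L,Z)$, where $Z$ is the axial momentum, and we do not require any Killing field to be hypersurface orthogonal. The main result is Theorem \ref{main}. For every bounded $\Phi$ of compact support, a maximal solution without closed timelike curves is globally hyperbolic, geodesically complete and empty outside a finite radius. Corollary \ref{static} gives these conclusions unconditionally for cylinders without rotation. It covers unbounded $\Phi$ as well, including \eqref{old} without the condition $k+\frac{l+1}{2}>0$. We prove uniqueness only for Lipschitz $\Phi$, but the global results hold for every maximal solution.

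We then ask when rotation produces closed timelike curves, assuming symmetry under $z\mapsto-z$. Theorem \ref{speed} excludes them if the particle speeds, measured by locally nonrotating observers, are at most $1/3$. Corollary \ref{rot} turns this into explicit conditions on $\Phi$, one of which allows any amplitude. Theorem \ref{sharp} shows that $1/3$ cannot be increased. Its examples are smooth approximations of a thin dust shell of the kind found in the exact literature.

The proofs in \cite{F} use the area radius as a coordinate and an upper bound on the lapse which comes from the cut-off energy. With rotation the area need not be monotone, and the energy does not control the lapse. We first construct a time function which is linear in the Killing coordinates. The link between such functions and causality goes back to Carter \cite{C}. We then show that a decreasing area would force a blow-up, at a rate which the matter terms are too weak to produce. Finite extension follows from an exponential dichotomy for the particle momenta. The speed bound rests on a virial inequality and on two null combinations of the metric derivatives, similar in spirit to the monotone quantities of \cite{MS}. The matrix form of the equations and the harmonic radial coordinate are standard.

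\section{Stationary cylindrical spacetimes}

The gravitational constant, the speed of light and the particle mass are set to one. Let $s$ be the distance from the axis, and let $x^\alpha=(t,z,\theta)$, where $\theta$ has period $2\pi$. We consider metrics
\[
g=ds^2+h_{\alpha\beta}(s)\,dx^\alpha dx^\beta ,
\]
where $h$ is a Lorentzian $3\times3$ matrix. We write $\ip{\cdot}{\cdot}$ for its scalar product and use it to identify vectors with covectors. Put
\[
W=\sqrt{-\det h},\qquad J=\tfrac12Wh^{-1}h',\qquad dy=ds/W .
\]
A prime denotes $d/ds$ and a dot denotes $d/dy$. The matrix $J$ is self-adjoint with respect to $h$, and $\dot h=2hJ$, $W'=\tr J$.

Let $D=\diag(1,1,s)$, $\eta=\diag(-1,1,1)$ and $J_0=\diag(0,0,1)$. Set $\hat h=D^{-1}hD^{-1}$, and $\hat X=DXD^{-1}$ for a mixed tensor $X$. The conditions at the axis are
\begin{equation}\label{BC}
\hat h\in C^1\text{ up to }s=0,\qquad \hat h(0)=\eta,\qquad \hat h'(0)=0 .
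\end{equation}
They make $g$ a $C^1$ metric in Cartesian coordinates, and they give $\hat J=J_0+o(s)$ and $J\to J_0$ as $s\to0$. The axis lies at $y=-\infty$. The time orientation is fixed by $\partial_t$ on the axis.

Along a geodesic the covector $p=(p_t,p_z,p_\theta)=(-E,Z,L)$ is constant. Hence $f=\Phi(E,L,Z)$ solves the Vlasov equation, in the sense that it is constant along the geodesic flow. With $u_p=-\ip{p}{p}$, the radial momentum $w$ of a particle satisfies $w^2=u_p-1$. Let $(v^0,v)\in\mathbb R\times\mathbb R^2$ be the components of $p$ in an orthonormal frame. For a function $\psi$ of $p$ and $h$ define
\begin{equation}\label{av}
\av{\psi}:=4\pi W^2\int_{\mathbb R^3}f\psi\,\frac{dw\,dv}{v^0}
=8\pi W\int_{\Omega(h)}\frac{\Phi\,\psi}{\sqrt{u_p-1}}\,dp ,
\end{equation}
where $\Omega(h)$ is the set of future directed $p$ with $u_p>1$. We say that there is matter at $s$ if $\av{1}>0$ there.

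For the above metrics $R^\alpha{}_\beta=-W^{-2}\dot J^\alpha{}_\beta$ and $R_{s\alpha}=0$. Also $T_{s\alpha}=0$, because $f$ is even in $w$. Using the Gauss equation for $G_{ss}$, the Einstein equations become
\begin{gather}
\dot J=-\av{2p\otimes p+I}=:-W^2\cR,\label{E1}\\
\tfrac12\bigl((\tr J)^2-\tr J^2\bigr)=\av{2w^2}=:\Pi,\label{E2}
\end{gather}
where $(p\otimes p)^\alpha{}_\beta=p^\alpha p_\beta$. A solution is a function $h\in C^2((0,s_*))$ satisfying \eqref{BC}, \eqref{E1} and \eqref{E2}.

The covariant derivative in the $y$ direction is $\nabla X=\dot X+JX$. We have $\nabla J=\dot J$. A covector $\tau$ with constant components satisfies
\begin{equation}\label{cov}
\nabla\tau=-J\tau,\qquad \dot u_\tau=2\ip{J\tau}{\tau},\qquad
\ddot u_\tau=2\ip{\dot J\tau}{\tau}-4\ip{J\tau}{J\tau}.
\end{equation}

Throughout, $\Phi\ge0$ is measurable and is positive on a set of positive measure in $\{E>\sqrt{1+Z^2}\}$. This excludes Minkowski space as a solution. We assume one of the following.
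\begin{itemize}
\item[(H1)] $\Phi$ is bounded and has compact support.
\item[(H2)] $\Phi(E,-L,-Z)=\Phi(E,L,Z)$, and there are $E_0$ and $k,l>-1$ such that on each compact subset of $\{E>0\}$ we have $\Phi\le C(E_0-E)_+^k|L|^l$.
\end{itemize}
Here $x_+^k=0$ for $x\le0$. Under (H2) we admit only static metrics, that is, $h_{tz}=h_{t\theta}=0$. Let $\gamma=0$ under (H1) and $\gamma=\min(l,0)$ under (H2).

\begin{lemma}\label{matter}
\begin{itemize}
\item[(i)] If $\psi$ is continuous, then $\av{\psi}$ is a continuous function of the time oriented matrix $h$.
\item[(ii)] If $s\le1$ and $\hat h=B^T\eta B$ with $|B-I|\le\frac1{10}$, then $|\hat\cR|\le Cs^\gamma$. If (H1) holds and $\Phi$ is Lipschitz, then $\hat\cR$ is Lipschitz in $B$, uniformly in $s$, and $\cR$ is locally Lipschitz in $h$.
\item[(iii)] Assume (H1), and let $Q$ be a cube containing $\supp\Phi$. Then, with $C$ independent of $h$,
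\[
|W^2\cR|\le CW\sup_{p\in Q}\sqrt{(u_p)_+}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Locally in $h$, the relevant $p$ stay in a compact set, which under (H2) lies in $\{E>0\}$. On this set $\Phi\le\bar\Phi$, where $\bar\Phi$ is continuous with compact support under (H1), and $\bar\Phi=C(E_0-E)_+^k|L|^l$ under (H2). The integral $\int\bar\Phi\,dw\,dv/v^0$ is continuous in $h$. This is clear in the first case. In the second case, with $A^2=-h_{tt}$, the integral equals
\begin{equation}\label{model}
\frac{4\pi C}{l+1}\,h_{\theta\theta}^{l/2}\int_1^\infty(E_0-Ax)_+^k(x^2-1)^{\frac{l+1}{2}}dx .
\end{equation}
This is a continuous multiple of $(E_0/A-1)_+^{k+(l+3)/2}$, and the exponent is positive. If $h_n\to h$, the integrands in the last member of \eqref{av} converge almost everywhere. They have majorants which converge almost everywhere and whose integrals converge. The generalized dominated convergence theorem gives (i).

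(ii) With $V=(v^0,v)$ we have $p=DB^T\eta V$ and
\[
\hat\cR=4\pi\int\Phi\cdot(2B^{-1}VV^T\eta B+I)\,\frac{dw\,dv}{v^0}.
\]
Since $E\ge\frac45v^0$, the domain of integration is uniformly bounded. The claims about $\hat\cR$ follow, using \eqref{model} under (H2). The same representation, in a frame depending smoothly on $h$, gives the last claim.

(iii) We have $|p^\alpha|(u_p-1)^{-1/2}=|\partial_{p_\alpha}\sqrt{u_p-1}|$. On a coordinate line $u_p$ is a polynomial of degree at most two. Hence the variation of $\sqrt{(u_p-1)_+}$ on a segment is at most twice its supremum. This bounds $\av{|p^\alpha p_\beta|}$ as required. It also bounds $\av{1}$, since $1\le-p^\alpha p_\alpha$ on $\Omega(h)$.
\end{proof}

\section{Existence, causality and finite extension of matter}

\subsection{The general stationary system}

We call a solution maximal unless $s_*<\infty$ and $(h,J)$ has a limit at $s_*$ with $h$ nondegenerate. By a reflection we mean $z\mapsto-z$, $\theta\mapsto-\theta$ or their product.

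\begin{theorem}\label{local}
Under (H1) or (H2) there is a maximal solution which is invariant under all reflections that leave $\Phi$ invariant. Under (H1), the metric is $C^2$ across the axis if $\Phi$ is continuous, and the maximal solution is unique if $\Phi$ is Lipschitz. Every solution satisfies
\begin{equation}\label{Pi}
\dot\Pi=2\av{w^2\tr J+\ip{Jp}{p}} .
\end{equation}
\end{theorem}

\begin{proof}
Consider the continuous matrix functions $B$ on $[0,\delta]$ which satisfy $|B-I|\le\frac1{10}$ and commute with the reflections in question. Given $B$, put $F=BD$, $h=F^T\eta F$ and
\[
J=J_0-\int_0^s(\det F)\,\cR\,d\sigma,\qquad \tilde W=\int_0^s\tr J\,d\sigma,\qquad
TB=I+\int_0^sB\Bigl(\frac{\hat J}{\tilde W}-\frac{J_0}{\sigma}\Bigr)d\sigma .
\]
Conjugation by $D(s)D(\sigma)^{-1}$ multiplies matrix entries by at most $s/\sigma$. Lemma \ref{matter} therefore gives
\[
\hat J=J_0+O(s^{2+\gamma}),\qquad \tilde W=s+O(s^{3+\gamma}),\qquad (TB)'=O(s^{1+\gamma}).
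\]
For small $\delta$ the map $T$ sends our closed convex set into a compact subset of itself. It is continuous by dominated convergence, so Schauder's theorem gives a fixed point.

At a fixed point $F'=FJ/\tilde W$. Thus $\det F/\tilde W$ is constant, and its limit at the axis shows that $\tilde W=\det F=W$. Next, $h'=(J^Th+hJ)/W$. Since $h\cR$ is symmetric, $S=hJ-J^Th$ satisfies $S'=(SJ+J^TS)/W$. So $F^{-T}SF^{-1}$ is constant, and it tends to zero at the axis. Hence $h'=2hJ/W$, and \eqref{BC} and \eqref{E1} hold. Off the axis, \eqref{E1} is a second order equation for the symmetric matrix $h$ with a continuous right hand side. Peano's theorem, applied within the symmetry class, gives a maximal continuation.

To obtain \eqref{Pi} we differentiate $\Pi=16\pi W\int_{\Omega(h)}\Phi\sqrt{u_p-1}\,dp$ and use \eqref{cov}. To justify this, replace the root by $\sqrt{(u_p-1)_++\epsilon}-\sqrt\epsilon$ and let $\epsilon\to0$ in the integrated identity. Lemma \ref{matter}(i) provides an integrable majorant. By \eqref{E1},
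\[
\tr\dot J=\av{2w^2-1},\qquad \tr(J\dot J)=-\av{2\ip{Jp}{p}+\tr J}.
\]
So the two sides of \eqref{E2} have the same derivative. Both vanish at the axis, and \eqref{E2} follows.

Now assume (H1). Any solution is, near the axis, a fixed point of $T$ with no symmetry imposed. To see this, solve $B'=B(\hat J/W-J_0/s)$ with $B(0)=I$, and note that $F^{-T}hF^{-1}$ is constant and hence equals $\eta$. If $\Phi$ is Lipschitz, $T$ has Lipschitz constant $O(\delta^2)$ and the equation off the axis is locally Lipschitz. This gives uniqueness.

If $\Phi$ is continuous, $\hat\cR$ has a limit at the axis. The limit commutes with $J_0$, because $L=0$ there and so $f$ is even in the azimuthal momentum. The fixed point equations then give $\hat h=\eta+s^2h_2+o(s^2)$, where $h_2$ commutes with $J_0$ and the expansion may be differentiated twice. Since $s^2$ and $s^4d\theta^2$ are polynomial in Cartesian coordinates, $g$ is $C^2$.
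\end{proof}

Let $s_0$ be the infimum of the radii at which there is matter. For $s\le s_0$ we have $J=J_0$, and the metric is that of Minkowski space. Our positivity assumption on $\Phi$ implies $s_0<s_*$ for a maximal solution.

\begin{lemma}\label{mono}
Assume (H1). Let $\tau\ne0$ be a constant covector which is causal on $[s_1,s_2]\subset[0,s_*)$. Suppose that $s_1=0$ and $\tau_\theta=0$, or that $s_1>0$ and $\dot u_\tau(s_1)\le0$. Then $u_\tau$ is nonincreasing on $[s_1,s_2]$. If there is matter in $(s_1,s_2)$, then $u_\tau'(s_2)<0$.
\end{lemma}

\begin{proof}
Write $u=u_\tau$ and $X=J\tau/W$, so that $u'=2\ip{X}{\tau}$. In an orthonormal frame the components of $X$ are bounded and $|\tau^0|$ is bounded below. If $s_1=0$ this follows from \eqref{BC} and $\tau_\theta=0$, and then also $\dot u=Wu'\to0$ at the axis. Since $|\vec\tau|\le|\tau^0|$, we have $|X^0|\le|\vec X|+C|u'|$. Therefore $\ip{X}{X}\ge-C|u'|$. By \eqref{E1} and \eqref{cov},
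\[
(\dot u)'\le C|\dot u|-2W^{-1}\av{2\ip{p}{\tau}^2-u}.
\]
On $\Omega(h)$ we have $\ip{p}{\tau}\neq0$, and $\ip{p}{\tau}^2\ge u$ by the reversed Cauchy-Schwarz inequality. So the bracket is nonnegative, and it is positive where there is matter. Gronwall's inequality completes the proof.
\end{proof}

\begin{lemma}\label{alt}
For a maximal solution exactly one of the following holds.
\begin{itemize}
\item[(I)] For some $|\lambda|<1$, the covector $dt-\lambda\,dz$ is timelike on $[0,s_*)$. There are no closed timelike curves.
\item[(II)] The function $h_{\theta\theta}$ has a first zero in $(0,s_*)$, and $h_{\theta\theta}'<0$ there. The circles just outside this radius are closed timelike curves.
\end{itemize}
\end{lemma}

\begin{proof}
Under (H2), $h_{tt}$ is a factor of $\det h$ and cannot vanish, so (I) holds with $\lambda=0$.

Assume (H1). Let $I(s)$ be the set of $\lambda\in[-1,1]$ for which $\tau_\lambda=dt-\lambda\,dz$ is causal on $[0,s]$. These sets are compact and nested, and $0\in I(s)$ for some $s>s_0$. Let $s_2$ be the supremum of the $s<s_*$ with $I(s)\neq\emptyset$. Choose $\lambda\in\bigcap_{s<s_2}I(s)$ and put $\tau=\tau_\lambda$. By Lemma \ref{mono}, $u_\tau$ is nonincreasing on $[0,s_2)$ and strictly decreasing beyond $s_0$. Hence $\tau$ is timelike on $[0,s_2)$. In particular $|\lambda|<1$, and $\partial_\theta$, which $\tau$ annihilates, is spacelike for $0<s<s_2$. If $s_2=s_*$ we have (I).

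Suppose $s_2<s_*$. Then $u_\tau(s_2)=0$ by the definition of $s_2$, and $u_\tau'(s_2)<0$ by Lemma \ref{mono}. Fix a small $\epsilon>0$. For $\lambda'$ near $\lambda$, the function $u_{\tau_{\lambda'}}$ is positive on $[0,s_2-\epsilon]$ and decreasing on $[s_2-\epsilon,s_2]$. If $\ip{\tau}{dz}\ne0$ at $s_2$, we can choose such a $\lambda'$ with $u_{\tau_{\lambda'}}(s_2)>0$, contrary to the definition of $s_2$. So at $s_2$ the null vector corresponding to $\tau$ is annihilated by $dz$ and by $\tau$. It therefore equals $\beta\partial_\theta$ with $\beta\neq0$. Thus $h_{\theta\theta}(s_2)=0$ and $\beta^2h_{\theta\theta}'(s_2)=u_\tau'(s_2)<0$.
\end{proof}

A boost in $(t,z)$ preserves \eqref{BC} and (H1). In case (I) we may therefore assume that $dt$ is timelike.

On any interval $[0,s_1)$ where $dt$ is timelike, let $A=u_{dt}^{-1/2}$ be the lapse. Let $n$ be the future unit vector corresponding to $-A\,dt$. Then $r=W/A$ is the area element of the cylinders of constant $t$ and $s$. Define $a$, a vector $j\perp n$ and a symmetric map $\kappa$ of $n^\perp$ by
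\[
Jn=an+j,\qquad JX=\kappa X-\ip{j}{X}n\quad(X\perp n).
\]
Let $b\le c$ be the eigenvalues of $\kappa$, and put $H=b+c$. From \eqref{cov} and $W'=\tr J$ we get
\[
\dot A=aA,\qquad \dot r=Hr,\qquad \nabla n=-j .
\]
We use an orthonormal frame $e_1,e_2$ of $n^\perp$ transported by $\nabla e_i=-j_in$, and we write $p=v^0n+v_ie_i$.

\begin{lemma}\label{frame}
In this frame
\begin{gather}
\dot a=\av{2(v^0)^2-1}+2|j|^2,\qquad
\dot\kappa=-\av{2v\otimes v+I}-2j\otimes j,\label{ak}\\
\dot j=\av{2v^0v}+(a-\kappa)j,\qquad
\Pi=aH+\det\kappa+|j|^2 .\label{jc}
\end{gather}
The components of any constant covector satisfy
\begin{equation}\label{v}
\dot v^0=-av^0+2j\cdot v,\qquad \dot v=-\kappa v .
\end{equation}
With $M=\int_{-\infty}^y\av{1}\,dy$ we have $a\ge M$, $b\le-M$, $c\le1$ and
\begin{equation}\label{ineq}
2a+H\ge1,\qquad -\dot H\ge2|j|^2,\qquad 2|j|^2\le\dot a\le\Pi-\dot H .
\end{equation}
\end{lemma}

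\begin{proof}
Differentiate $a=-\ip{Jn}{n}$, $\kappa_{ik}=\ip{Je_i}{e_k}$, $j_i=\ip{Jn}{e_i}$, $v^0=-\ip{p}{n}$ and $v_i=\ip{p}{e_i}$, using \eqref{E1}, \eqref{cov} and the transport laws. This gives the differential equations. The formula for $\Pi$ is \eqref{E2}. At the axis $(a,b,c,j)=(0,0,1,0)$. The bounds on $a,b,c$ follow from $\dot a\ge\av{1}$ and $\dot\kappa\le-\av{1}I$. Finally, $(v^0)^2=1+w^2+|v|^2$ gives
\[
2\dot a+\dot H=\av{4w^2+2|v|^2}+2|j|^2\ge0,\qquad \dot a+\dot H=\av{2w^2-1}\le\Pi .\qedhere
\]
\end{proof}

We can now prove global existence.

\begin{theorem}\label{global}
Suppose that $dt$ is timelike throughout a maximal solution. Then $s_*=\infty$, the coordinate $y$ ranges over $\mathbb R$, $H\ge0$, and $\int|j|^2dy\le\frac12$.
\end{theorem}

\begin{proof}
Let $y_*\le\infty$ correspond to $s_*$.

\emph{Step 1: $H\ge0$.} Suppose that $H(y_0)<0$, and put $\delta=-H$. On $[y_0,y_*)$ we have $0<\delta\le2a$ by \eqref{ineq}. Since $\det\kappa\le\delta^2/4$, equation \eqref{jc} gives
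\begin{equation}\label{jbig}
|j|^2\ge\Pi+a\delta-\tfrac14\delta^2\ge\Pi+\tfrac14\delta^2 .
\end{equation}
Under (H2) this is impossible, because $j=0$. So assume (H1). Then $\dot\delta\ge2|j|^2\ge\delta^2/2$. Hence $y_*<\infty$ and $\delta\le2/\Delta$, where $\Delta=y_*-y$. On an interval $\Delta_0\le\Delta\le2\Delta_0$ we get $\int|j|^2dy\le1/\Delta_0$, and so $\int|j|\,dy\le1$. Summing over dyadic intervals,
\begin{equation}\label{log}
\int_{y_0}^y|j|\,dy\le C(1+|\log\Delta|).
\end{equation}

Next we bound the lapse. By \eqref{jbig}, $\Pi\le|j|^2\le\dot\delta/2$, so $\dot a\le\frac32\dot\delta$. If $a$ is unbounded, it follows that $\frac35a\le\delta\le2a$ near $y_*$. The function $2a\delta-\delta^2/2$ increases with $\delta$ in this range, so
\[
\dot a\ge2|j|^2\ge\bigl(\tfrac65-\tfrac9{50}\bigr)a^2=\tfrac{51}{50}a^2 .
\]
This gives $a\le50/(51\Delta)$ near $y_*$. Whether or not $a$ is bounded, we conclude that $A\le C\Delta^{-50/51}$.

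Let $p\in Q$, the cube of Lemma \ref{matter}. By \eqref{v},
\[
\frac{d}{dy}(r|v|)\le(H-b)\,r|v|\le r|v|,\qquad
\frac{d}{dy}(r|v^0|)\le2|j|\,r|v| .
\]
So $r|v|\le C$, and \eqref{log} gives $r|v^0|\le C(1+|\log\Delta|)$, uniformly on $Q$. Since $u_p\le(v^0)^2$ and $W=Ar$, Lemma \ref{matter}(iii) yields
\[
|\dot J|\le C\Delta^{-50/51}(1+|\log\Delta|).
\]
This is integrable, so $J$ converges at $y_*$. By $\dot h=2hJ$, the matrix $h$ has a nondegenerate limit, and $s_*<\infty$. This contradicts maximality.

\emph{Step 2.} Now $0\le H\le1$. Hence $2\int|j|^2dy\le\int|\dot H|\,dy\le1$ and $|b|\le c\le1$. By \eqref{jc} and \eqref{ineq},
\[
\dot a\le a+\tfrac14+\tfrac32|\dot H| .
\]
Suppose $y_*<\infty$. Then $a$ is bounded, and the linear system \eqref{v} has integrable coefficients near $y_*$. So the map $p\mapsto(v^0,v)$ has an invertible limit, and $h$ has a nondegenerate limit. By Lemma \ref{matter}(i), $\dot J$ is bounded near $y_*$, which again contradicts maximality. Thus $y_*=\infty$. Since $W'=a+H\ge0$, we get $s_*=\int W\,dy=\infty$.
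\end{proof}

The next theorem is our main result.

\begin{theorem}\label{main}
Assume (H1) or (H2). A maximal solution either contains closed timelike curves or has all of the following properties.
\begin{itemize}
\item[(a)] It is defined for all $s\ge0$, and there is $R<\infty$ such that $f=0$ for $s\ge R$.
\item[(b)] It is geodesically complete. After a boost in $(t,z)$, the level sets of $t$ are Cauchy surfaces.
\item[(c)] For $s\ge R$ the matrix $J$ is constant, with eigenvalues proportional to $m$, $m(m-1)$ and $1-m$ for some $0<m<1$. If $m\ne\frac12$, the exterior is locally the Levi-Civita spacetime with parameter $m$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that there are no closed timelike curves. By Lemma \ref{alt} we may assume that $dt$ is timelike, so Theorem \ref{global} applies.

(a) Since there is matter and $H\ge0$, Lemma \ref{frame} gives $\beta>0$ such that $a\ge\beta$ and $c\ge-b\ge\beta$ for large $y$. The eigenvectors of $\kappa$ are then $C^1$. They rotate at a rate $\omega$ with $|\omega|\le|\dot\kappa|/(c-b)\le|\dot H|/(2\beta)$, because $\dot\kappa$ is negative semidefinite with trace $\dot H$. Thus $\Gamma=2|j|+|\omega|$ belongs to $L^2+L^1$ near infinity. We can therefore fix a large $y_0$ with
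\begin{equation}\label{small}
\int_{y_0}^\infty(4\Gamma-\beta/2)_+\,dy<\log2 .
\end{equation}

Let $p\ne0$ be any constant covector, and let $v_b,v_c$ be the components of $v$ along the eigenvectors. Put $\xi=((v^0)^2+v_c^2)^{1/2}$ and $\zeta=|v_b|$. Where $\xi>0$, respectively $\zeta>0$, equation \eqref{v} gives
\[
\dot\xi\le-\beta\xi+\Gamma(\xi+\zeta),\qquad \dot\zeta\ge\beta\zeta-\Gamma\xi .
\]
Suppose that $u_p(y_1)>0$ for some $y_1\ge y_0$, so that $\zeta(y_1)<\xi(y_1)$. We claim that $\zeta\le2\xi$ on $[y_0,y_1]$. Otherwise there is a subinterval on which $\zeta/\xi$ passes from $2$ to $1$ and stays in $[1,2]$. On it the derivative of $\log(\zeta/\xi)$ is at least $2\beta-4\Gamma$, which contradicts \eqref{small}.

Hence $\dot\xi\le(3\Gamma-\beta)\xi$ on $[y_0,y_1]$, and $\xi(y_1)\le2\xi(y_0)e^{-\beta(y_1-y_0)/2}$. Since $u_p\le\xi^2$, we have shown that
\begin{equation}\label{decay}
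u_p(y)\le C|p|^2e^{-\beta y}\qquad\text{for all $p$ and all $y\ge y_0$}.
\end{equation}
Under (H1) it follows that $u_p<1$ on $\supp\Phi$ for large $y$, so $f=0$ there. Under (H2) the same conclusion follows from $E=Av^0\ge A\to\infty$.

(b) Along a geodesic of any causal type, $w^2-u_p$ is constant. By \eqref{decay}, $s$ stays bounded on bounded intervals of the affine parameter. In a region of bounded $s$ the velocity is bounded in Cartesian coordinates. Away from the axis this holds because $p$ is constant. Near the axis it holds because $\partial_t$ is timelike, and both $E$ and the norm of the velocity are constant. Hence inextendible geodesics are complete.

Along a causal curve $|ds/dt|\le A$. Also $\int^\infty ds/A=\int^\infty r\,dy=\infty$, since $r$ is nondecreasing. So on a bounded $t$ interval $s$ is bounded, and so are the Cartesian coordinate velocities. An inextendible causal curve therefore meets every level set of $t$, and it does so once.

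(c) For $s\ge R$ the matrix $J$ is constant. The monotone functions $b$, $c$ and $a=\tr J-H$ have finite limits, with $a_\infty>0$ and $b_\infty<0<c_\infty$. Along some sequence $y_n\to\infty$ we have $j\to0$. So these limits are the eigenvalues of $J$, and \eqref{jc} gives
\[
a_\infty(b_\infty+c_\infty)=-b_\infty c_\infty>0 .
\]
Thus $m=-b_\infty/c_\infty$ lies in $(0,1)$, and the ratios are as stated. If $m\ne\frac12$ the eigenvalues are distinct. The eigenvectors are then orthogonal for all $s\ge R$. The one for $a_\infty$ is timelike, since its frame components at $y_n$ approach those of $n$ after normalization. By $\dot h=2hJ$, their lengths are proportional to $e^{a_\infty y}$, $e^{b_\infty y}$ and $e^{c_\infty y}$. This is the Levi-Civita metric.
\end{proof}

\subsection{Cylinders without rotation}

\begin{corollary}\label{static}
Assume (H2), or assume (H1) with $\Phi$ even in $L$. Then there is a solution with properties (a)--(c).
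\end{corollary}

\begin{proof}
Take the solution of Theorem \ref{local}. Under (H2) we saw that case (I) of Lemma \ref{alt} holds. If $\Phi$ is even in $L$, then $h_{t\theta}=h_{z\theta}=0$. So $h_{\theta\theta}$ is a factor of $\det h$, and case (II) cannot occur. Now apply Theorem \ref{main}.
\end{proof}

\begin{remark}
The second assumption allows an arbitrary net flow along the axis. The first includes $\phi(E)|L|^l$ for every measurable $0\le\phi\le C(E_0-E)_+^k$ with $k,l>-1$. For this ansatz the metric is diagonal. Since $H\ge b_\infty+c_\infty>0$, the function $r$ increases from $0$ to $\infty$, and it is the radial coordinate of \cite{F}.
\end{remark}

\subsection{Rotating cylinders}

In this section (H1) holds, $\Phi$ is even in $Z$, and we consider maximal solutions with $h_{tz}=h_{z\theta}=0$. Let $s_c$ be the first positive zero of $h_{\theta\theta}$, or $s_c=s_*$ if there is none. For $s<s_c$ the covector $dt$ is timelike, and $n$ is the four-velocity of the locally nonrotating observers.

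We take $e_1,e_2$ along $\partial_z,\partial_\theta$. Then $v=(v_z,v_\theta)$, and $j$ has only a $\theta$ component, again denoted by $j$. We now write $\kappa=\diag(b,c)$ in this frame. With $\varrho=\sqrt{h_{\theta\theta}}$ we have $\dot\varrho=c\varrho$ and $v_\theta=L/\varrho$. By \eqref{ak}, $b\le0$ and $\nu:=a+c\ge1$. The functions $\chi_\pm=c-a\pm2j$ equal $1$ at the axis, and \eqref{ak} and \eqref{jc} give
\begin{equation}\label{chi}
\dot\chi_\pm=-2\av{(v^0\mp v_\theta)^2}\mp2j\chi_\pm .
\end{equation}

\begin{theorem}\label{speed}
Let $s_1\le s_c$, and suppose that all particles in $0<s<s_1$ satisfy
\begin{equation}\label{third}
\frac{\sqrt{w^2+v_\theta^2}}{v^0}\le\frac13 .
\end{equation}
Then $c-a>2|j|$ and $|j|\le\frac35a$ on $(0,s_1)$. If \eqref{third} holds on $(0,s_c)$, then there are no closed timelike curves, and (a)--(c) hold.
\end{theorem}

\begin{proof}
Put
\[
\mu=(v^0)^2-v_\theta^2=1+w^2+v_z^2,\qquad
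x=\frac{v^0+v_\theta}{v^0-v_\theta},\qquad
Y=\int_{-\infty}^y\av{\mu}\,dy .
\]
Then $(v^0\pm v_\theta)^2=\mu x^{\pm1}$. Condition \eqref{third} gives $\frac12\le x\le2$ and $8(w^2+v_\theta^2)\le\mu-w^2$.

Let $(0,s_2)$ be the largest subinterval of $(0,s_1)$ of this form on which both $\chi_\pm$ are positive. Let $\overline\chi$ be the larger and $\underline\chi$ the smaller of the two. Almost everywhere, with the upper signs where $j\ge0$,
\[
\frac{d\overline\chi}{dy}=-2\av{\mu x^{\mp1}}-2|j|\overline\chi,\qquad
\frac{d\underline\chi}{dy}=-2\av{\mu x^{\pm1}}+2|j|\underline\chi .
\]
On $(0,s_2)$ the second equation gives
\begin{equation}\label{lower}
\underline\chi\ge1-4Y .
\end{equation}
For a constant $\lambda\ge1$, the derivative of $\lambda\overline\chi+\lambda^{-1}\underline\chi$ is at most $-4\dot Y$. This is because $\lambda x^{\mp1}+\lambda^{-1}x^{\pm1}\ge2$ and $\lambda\overline\chi\ge\lambda^{-1}\underline\chi$. It follows that
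\[
\lambda\chi_++\lambda^{-1}\chi_-\le\lambda+\lambda^{-1}-4Y\qquad\text{for all }\lambda>0 .
\]
We use this with $\lambda=x$. Since $b\le0$ and $\mu(x+x^{-1})=2\mu+4v_\theta^2$,
\[
\ip{Jp}{p}=-\frac{\nu\mu}{2}+\frac\mu4\bigl(x\chi_++x^{-1}\chi_-\bigr)+bv_z^2
\le v_\theta^2-\frac{\nu-1}{2}\mu-\mu Y .
\]
Insert this in \eqref{Pi}, and use $\tr J\le\nu$, $\nu\ge1$ and $w^2\le\mu/2$. The result is $\dot\Pi\le2\av{w^2+v_\theta^2}-2Y\dot Y$. Integration gives the virial inequality
\[
\Pi+Y^2\le2\int_{-\infty}^y\av{w^2+v_\theta^2}\,dy
\le\frac Y4-\frac14\int_{-\infty}^y\av{w^2}\,dy .
\]
The last integral is positive when $Y>0$, so $Y<\frac14$. If $s_2<s_1$, these inequalities hold at $s_2$ as well. Then \eqref{lower} gives $\underline\chi(s_2)>0$, a contradiction. Thus $c-a>2|j|$ on $(0,s_1)$.

Since $c\ge a$, equations \eqref{ak} and \eqref{jc} give, almost everywhere,
\begin{equation}\label{jdot}
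\frac{d|j|}{dy}\le\av{2v^0|v_\theta|}\le\tfrac35\av{(v^0)^2+v_\theta^2}\le\tfrac35\dot a .
\end{equation}
Hence $|j|\le\frac35a$. Finally, $c>0$ shows that $\varrho$ increases. If $s_1=s_c$, this excludes case (II) of Lemma \ref{alt}.
\end{proof}

The speed $1/3$ corresponds to the Lorentz factor $E_*=3/\sqrt8$. The following conditions involve only $\Phi$.

\begin{corollary}\label{rot}
Let $\Phi$ be supported in $\{E\le E_0,\ L_0\le|L|\le L_1\}$, where $1<E_0<E_*$ and $L_0\ge0$. Assume that
\[
\text{(i)}\quad L_1\le\tfrac52L_0\qquad\text{or}\qquad
\text{(ii)}\quad 4\|\Phi\|_\infty L_1^2\le E_*-E_0 .
\]
Then there are no closed timelike curves, and (a)--(c) hold.
\end{corollary}

\begin{proof}
Let $V(s)$ be the maximum of $v^0$ over $p\in\supp\Phi$. At the axis $v^0\to E$. Let $(0,s_1)$ be the largest subinterval of $(0,s_c)$ of this form on which $V<E_*$. There \eqref{third} holds. It suffices to bound $V$ on $(0,s_1)$ by a constant less than $E_*$, since then $s_1=s_c$. By \eqref{v} and Theorem \ref{speed},
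\begin{equation}\label{v0}
\dot v^0=-av^0+\frac{2jL}{\varrho}\le a\Bigl(\frac{6L_1}{5\varrho}-v^0\Bigr).
\end{equation}

(i) Particles satisfy $L_0^2/\varrho^2\le(v^0)^2-1$. So there is a flat core, in which $v^0=E$, and its radius satisfies $s_0\ge L_0/\sqrt{E_0^2-1}$. Outside the core $\varrho\ge s_0$, and therefore $6L_1/(5\varrho)\le3\sqrt{E_0^2-1}<E_0$. Now \eqref{v0} gives $V\le E_0$.

(ii) Put $G=\int_{-\infty}^y2|j|L_1\varrho^{-1}dy$, which is finite because $j=O(s^2)$ at the axis. Since $A\ge1$ is nondecreasing, the equality in \eqref{v0} gives $v^0\le E_0/A+G$. As long as $G\le E_*-E_0$, we thus have $A\le1/(2-E_*)$ wherever there is matter. Also $W\le A\varrho$, because $b\le0$. The integral of $|v_\theta|$ over the ball $w^2+|v|^2\le\frac18$ is $\pi/128$. By \eqref{jdot},
\[
\frac{d|j|}{dy}\le\frac{\pi^2}{16(2-E_*)^2}\|\Phi\|_\infty\varrho^2\le\tfrac34\|\Phi\|_\infty\varrho^2 .
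\]
Since $c\ge\nu/2\ge\frac12$, we have $dy\le2\,d\varrho/\varrho$. Hence $|j|\le\frac34\|\Phi\|_\infty\varrho^2$ and $G\le3\|\Phi\|_\infty L_1\varrho$. For $\varrho\le\frac65L_1$ this is at most $\frac9{10}(E_*-E_0)$. By continuity, $V\le E_0+\frac9{10}(E_*-E_0)$ throughout that region. For larger $\varrho$, \eqref{v0} gives $\dot v^0\le a(1-v^0)$, so the bound persists.
\end{proof}

\begin{remark}
Condition (i) gives hollow cylinders and does not restrict the size of $\Phi$. Condition (ii) allows matter on the axis. If $\Phi$ vanishes for $L<0$, all particles circulate in the same direction, and the angular momentum per unit length $\frac12\int\av{p^tL}\,dy$ is positive.
\end{remark}

Finally we show that neither the constant $1/3$ in Theorem \ref{speed} nor the constant $E_*$ in Corollary \ref{rot}(i) can be increased.

\begin{theorem}\label{sharp}
Let $E_1>E_*$ and $\ell=E_1^2-1$. For small $\epsilon>0$, let $K$ be the closed ball of radius $\epsilon$ about $(E,L,Z)=(E_1,\sqrt\ell,0)$. There is a smooth $\Phi$, even in $Z$ and supported in $K$, whose solution contains closed timelike curves. All its particles in $s<s_c$ have $v^0=E_1+O(\epsilon)$.
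\end{theorem}

\begin{proof}
Take $\Phi=\Lambda\varphi$, where $\varphi$ is smooth, even in $Z$, supported in $K$ and positive in its interior. Constants in $O(\cdot)$ depend only on $\ell$, and $o(1)$ refers to $\Lambda\to\infty$ with $\epsilon$ fixed. Let $\bar p$ be the centre of $K$ and $U=\max_{p\in K}u_p$. The solution is flat up to a radius $s_0=1+O(\epsilon)$, where $U(s_0)=1$. Put $s_1=s_0+\epsilon$.

\emph{Step 1: the shell.} Consider the largest initial part of $[s_0,s_1]$ on which $M\le3\ell$ and $h$ lies in a fixed small neighbourhood of $\eta$. There $J$ is bounded by \eqref{E1}. Therefore
\[
h=\eta+O(\epsilon),\qquad J=J_0-M(2\bar p\otimes\bar p+I)+O(\epsilon).
\]
For $p\in K$ this gives $v^0=E_1+O(\epsilon)$, $u_p=1+O(\epsilon)$ and
\begin{equation}\label{shell}
\dot u_p=2\ip{Jp}{p}=2(\ell-M)+O(\epsilon).
\end{equation}
By \eqref{Pi}, $\dot\Pi=(2\ell-2M+O(\epsilon))\dot M$, so
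\begin{equation}\label{shellPi}
\Pi=M\bigl(2\ell-M+O(\epsilon)\bigr).
\end{equation}
Since $\Pi\ge0$, we get $M\le2\ell+O(\epsilon)$. For small $\epsilon$ the solution therefore exists on all of $[s_0,s_1]$ and obeys these estimates, for every $\Lambda$.

In particular $\Lambda\int\varphi\sqrt{(u_p-1)_+}\,dp=\Pi/(16\pi W)$ is bounded. As $u_p$ is uniformly Lipschitz in $p$, we have $U\le1+o(1)$ uniformly on $[s_0,s_1]$. The growth of $M$ now has three stages.
\begin{itemize}
\item While $M\le\ell/2$, \eqref{shell} gives $\dot u_p\ge\ell/2$ on $K$. Since $U(s_0)=1$, this stage has length $o(1)$.
\item While $\ell/2\le M\le2\ell-C\epsilon$, with a suitable $C=C(\ell)$, \eqref{shellPi} gives $\epsilon\le\Pi\le2(U-1)_+\dot M$. This stage also has length $o(1)$.
\item Afterwards $\dot u_p\le-\ell$ on $K$.
\end{itemize}
So for large $\Lambda$ we have, at $s_1$,
\[
U<1,\qquad \dot u_p<0\text{ on }K,\qquad M=2\ell+O(\epsilon).
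\]
By \eqref{chi}, $\chi_\pm(s_1)=1-4\ell\bar x^{\mp1}+O(\epsilon)$, where $\bar x=(E_1+\sqrt\ell)^2$. Here $\bar x>4\ell$, and $\ell>\frac18$ gives $\bar x>2$. Hence $\chi_-(s_1)<0<\chi_+(s_1)$ for small $\epsilon$.

\emph{Step 2: the exterior.} Consider $s_1\le s<s_c$. As long as $U<1$ there is no matter. By \eqref{chi}, the functions $\chi_\pm$ then keep their signs, and their product is constant. For $p\in K$ with $Z=0$ we have $v_\theta>0$, and \eqref{v} gives
\[
\frac{d}{dy}(v^0-v_\theta)=-a(v^0-v_\theta)+\chi_+v_\theta .
\]
So $p$ remains timelike, and $u_p$ is nonincreasing by Lemma \ref{mono}. The maximum $U$ is attained at $Z=0$. Thus $U<1$ on all of $[s_1,s_c)$, and every particle in $s<s_c$ lies in the shell.

On $[s_1,s_c)$ we have $4j=\chi_+-\chi_-\ge2\sqrt{|\chi_+\chi_-|}$, which is a positive constant. If there were no closed timelike curves, then $s_c=s_*$ by Lemma \ref{alt}. Theorem \ref{global} would make $j$ square integrable on an unbounded interval, which is impossible.
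\end{proof}

\end{document}
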